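# A short proof of virtual fibring for RFRS Poincaré-duality groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher, Italiano and Kielak proved that a RFRS Poincaré-duality group virtually maps onto $\mathbb Z$, with kernel a Poincaré-duality group over every field, exactly when its $L^2$-Betti numbers vanish in all characteristics. We give a short proof that assumes no fibring theorem. The main step is a leading-term argument for a single right-invariant order. The same argument bounds denominators, so all characteristics can be treated at once.

## 1. Introduction

A group $G$ is *RFRS* if it has normal subgroups of finite index $G=G_0\ge G_1\ge\cdots$, with trivial intersection, such that
$$N_i:=\ker\big(G_i\to H_1(G_i;\mathbb Q)\big)\le G_{i+1}.$$
It is an *orientable $\mathrm{PD}^n$-group over $R$* if it is of type $\mathrm{FP}(R)$, and $H^m(G;RG)$ is zero for $m\ne n$ and is the trivial module $R$ for $m=n$.

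Let $G$ be RFRS and let $k$ be a field. Then $kG$ embeds in a division ring $D$ that it generates and that is *Hughes-free* [J, Corollary 1.3]. Writing $D(L)$ for the division subring generated by $kL$, this means:

> **(HF)** If $L\trianglelefteq H\le G$ and $H/L$ is infinite cyclic, generated by $\tau L$, then the powers of $\tau$ are left linearly independent over $D(L)$.

This is usually stated for finitely generated $H$. The two forms are equivalent, since a relation involves only finitely many group elements. The ring $D$ is unique [H], and by definition
$$\beta^{(2)}_m(G;k)=\dim_D H_m(G;D)=\dim_D\operatorname{Tor}^{kG}_m(D,k).$$

**Theorem 1** (Fisher–Italiano–Kielak [FIK]). *Let $G$ be RFRS and let $n>0$.*

*(a) Suppose $G$ is an orientable $\mathrm{PD}^n$-group over a field $k$. Then $\beta^{(2)}_m(G;k)=0$ for all $m\le n$ if and only if some finite-index subgroup of $G$ maps onto $\mathbb Z$ with kernel an orientable $\mathrm{PD}^{n-1}$-group over $k$.*

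*(b) Suppose $G$ is an orientable $\mathrm{PD}^n$-group over $\mathbb Z$. Then $\beta^{(2)}_m(G;k)=0$ for all $m\le n$ and all prime fields $k$ if and only if some finite-index subgroup of $G$ maps onto $\mathbb Z$ with kernel an orientable $\mathrm{PD}^{n-1}$-group over every field.*

### Previous proofs

Theorem 1 descends from Agol's fibring criterion for 3-manifolds [A] and its algebraic versions [K, F1]. The proof in [FIK] has three parts.

1. It quotes the theorem of Kielak [K] and Jaikin-Zapirain [J] that represents elements of $D$ over Novikov rings of finite-index subgroups. This is the hard part. The simplest proof I know is that of Okun and Schreve [OS]. They intersect Malcev–Neumann rings over all orders, iterate this construction along a normal series, and show that the resulting rings exhaust $D$. They then pass to finite-index subgroups through a sequence of crossed-product isomorphisms.
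2. It passes from $\mathbb Q$ to all but finitely many primes by truncating chain contractions. It treats the remaining primes one at a time, using openness of the Bieri–Neumann–Strebel–Renz invariants to perturb the character in ever deeper subgroups.
3. It identifies the kernel using the generalised Sikorav theorem [F1] and a long exact sequence; compare [HK]. Fisher [F2] has since given a short argument for this part.

### What is new

The new result is Theorem 3, which replaces part 1 and makes part 2 unnecessary. It says that each $x\in D$, acting on well-ordered series over $G/N_i$ for large $i$, preserves the series whose terms lie in $BG$. Here $B\subseteq k$ is a finitely generated ring independent of $i$.

Its proof uses one order and one elementary lemma, with no conjugation-invariant or iterated series rings. The order does not depend on the field, and $B$ depends on neither the subgroup nor the character. Hence no truncation, openness or perturbation argument is needed.

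Several ideas are borrowed. Pushing leading coefficients down the RFRS chain is Kielak's strategy. Lexicographic orders and their approximation by characters, as in §4, come from [OS]. Modules of series for one-sided orders go back to Dubrovin; see [G], and also [FS], where they are combined with the theorem of [OS]. Lemma 5 is the argument of [F2], based on an exact sequence that is credited there to Jaikin-Zapirain and also appears in [FIK]. The easy implication is the usual mapping torus argument [L, F1]. All the steps we need from these sources are proved below.

### What is assumed

We use the existence of $D$, which is needed to state the theorem, basic group cohomology [B2], and three classical facts.

* **Ore.** An iterated skew Laurent polynomial ring over a division ring is a Noetherian domain. It therefore has a division ring of left and right fractions, which is flat over it.
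* **Malcev–Neumann [N].** For a crossed product of a division ring with an ordered abelian group, the series with well-ordered support form a division ring. In it, $(1-y)^{-1}=\sum_{m\ge0}y^m$ whenever $y$ has positive support.
* **Brown [B1; B2, VIII.4 and VIII.6].** A group $N$ of finite cohomological dimension over $K$ is of type $\mathrm{FP}(K)$ if every $H^m(N;-)$ commutes with direct limits of $KN$-modules.

## 2. One order and its series

In §§2–5, $G$ is a non-trivial finitely generated RFRS group. Put
$$N_{-1}=G,\qquad \Gamma_i=G/N_i,\qquad A_i=G_i/N_i .$$
The $N_i$ are normal in $G$, have trivial intersection, and satisfy $N_i\le N_{i-1}\le G_i$. The group $A_i$ is free abelian of finite rank and contains $N_{i-1}/N_i$. In particular $\Gamma_i$ is poly-$\mathbb Z$. We have $A_0\neq1$, since otherwise every $G_i$ would equal $G$. Hence every $\Gamma_i$, and so every $A_i$, is infinite.

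**The order.** Choose an invariant total order on each free abelian group $N_{j-1}/N_j$. A non-trivial $\gamma\in\Gamma_i$ is represented by an element of $N_{j-1}\setminus N_j$ for a unique $j\le i$. Call $\gamma$ *positive* if its image in $N_{j-1}/N_j$ is positive, and put $\gamma<\delta$ if $\delta\gamma^{-1}$ is positive. This is a total order on $\Gamma_i$ with three properties.

* **(O1)** It is invariant under right multiplication by $\Gamma_i$.
* **(O2)** It is invariant under left multiplication by $A_i$. Indeed, for $j\le i$ the group $G_i\le G_j$ centralises $N_{j-1}/N_j\le A_j$.
* **(O3)** The projections $\Gamma_j\to\Gamma_i$, for $j\ge i$, are non-decreasing.

We use the same order for every field.

**Fractions.** Fix a field $k$. The division ring $E_i=D(N_i)$ is normalised by $G$. Apply (HF) along a subnormal series from $N_i$ to $G$ with infinite cyclic factors. This shows that the subring of $D$ generated by $E_i$ and $G$ is a direct sum
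$$S_i=\bigoplus_{\gamma\in\Gamma_i}E_i\gamma ,$$
and is an iterated skew Laurent polynomial ring over $E_i$. So $D$ is its division ring of fractions. Note that $S_j\subseteq S_i$ for $j\ge i$. In the same way, $D(G_i)$ is the division ring of fractions of $P_i=\bigoplus_{\gamma\in A_i}E_i\gamma$.

Let $T_i\ni1$ be a transversal for $G_i$ in $G$. Clearing denominators shows that $T_i$ is left linearly independent over $D(G_i)$. Its span is a subring of $D$ of finite dimension over $D(G_i)$, hence a division ring, and it contains $kG$. Thus $D=\bigoplus_{t\in T_i}D(G_i)t$.

**Series.** Let $F_i$ be the Malcev–Neumann division ring of $P_i$ for the order on $A_i$. It contains $P_i$, and hence $D(G_i)$. Put
$$W_i=F_i\otimes_{D(G_i)}D=\bigoplus_{t\in T_i}F_i\,t .$$
This is an $(F_i,D)$-bimodule containing $D$. By (O1) and the finiteness of $T_i$, its elements are exactly the formal sums
$$z=\sum_{\gamma\in\Gamma_i}z_\gamma,\qquad z_\gamma\in E_i\gamma,$$
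with well-ordered support. The finite sums are the elements of $S_i$.

For $e\in E_i$ and $u\in G_i$, left multiplication by $eu$ acts term by term. So does right multiplication by $eg$ for any $g\in G$, because $t\,eg=(tet^{-1})u\,t'$ when $tg=ut'$ with $u\in G_i$ and $t,t'\in T_i$.

For $z\ne0$ put $v_i(z)=\min\operatorname{supp}z$, and let $\ell_i(z)=z_{v_i(z)}\in D$ be the *leading term*. Put $v_i(0)=\infty$.

## 3. The main step

**Lemma 2.** *Let $0\ne x\in D$.*

1. *For $0\neq z\in W_i$ we have $\ell_i(zx)=\ell_i(\ell_i(z)\,x)$.*
2. *For $j\ge i$ we have $\ell_j(x)=\ell_j(\ell_i(x))$.*

*Proof.* We claim that for all $z,z'\in W_i$,
$$v_i(z)<v_i(z')\iff v_i(zx)<v_i(z'x).\tag{1}$$
If $x\in S_i$ and $z\neq 0$, then (O1) gives $v_i(zx)=\min\big(v_i(z)\cdot\operatorname{supp}x\big)$, which is a strictly increasing function of $v_i(z)$. So (1) holds for non-zero $x\in S_i$. The elements $x$ for which (1) holds form a subgroup of $D^\times$, and $S_i\setminus\{0\}$ generates $D^\times$. This proves the claim. Applying it to $\ell_i(z)$ and $z-\ell_i(z)$ gives part 1.

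For part 2, put $y=\ell_i(x)$ and $y'=x-y$. Choose a common denominator $0\neq s\in S_j$ with $ys,\,y's\in S_j$. By (1), $v_i(ys)<v_i(y's)$. The support in $\Gamma_i$ of an element of $S_j$ is the image of its support in $\Gamma_j$, so (O3) gives $v_j(ys)<v_j(y's)$. By (1) again, $v_j(y)<v_j(y')$. Hence $\ell_j(x)=\ell_j(y)$. ∎

For a subring $B\subseteq k$, let $L_i(B)\subseteq W_i$ be the additive group of series all of whose terms lie in the group ring $BG$.

**Theorem 3.** *For every $x\in D$ there are an index $i$ and a finite set $X\subseteq k$ such that*
$$L_j(B)\,x\subseteq L_j(B)$$
*for all $j\ge i$ and all subrings $B\subseteq k$ containing $X$.*

*Proof.* The elements with this property form a subring of $D$ containing $kG$. Since $kG$ generates $D$ as a division ring, it suffices to show that this subring is closed under inversion. Let $x\ne0$ have the property, with data $i$ and $X$.

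For $t\in T_i$ we have $tx\in L_i(k)$, so $a_t=\ell_i(tx)$ lies in $kG$. Let $j\ge i$ be any index so large that, for each $t$, the group elements occurring in $a_t$ have distinct images in $\Gamma_j$. Let $B$ be any subring containing $X$, the non-zero coefficients of the $a_t$, and their inverses. Put $L=L_j(B)$. We show that $Lx^{-1}\subseteq L$.

Write $g\in G$ as $ut$ with $u\in G_i$ and $t\in T_i$. By (O2), $\ell_i(gx)=ua_t$. So Lemma 2(2) gives $\ell_j(gx)=\ell_j(ua_t)$, which is a single monomial of $ua_t$. Thus
$$\ell_j(gx)\ \text{ is a unit of } BG\ \text{ for every } g\in G.\tag{2}$$

Now suppose that $z\in W_j$ and $zx\in L$, but $z\notin L$. Delete from $z$ all its terms that lie in $BG$. Since $Lx\subseteq L$, we still have $zx\in L$. But now $\ell_j(z)=eg$ with $g\in G$ and $e\in E_j\setminus BG$. By Lemma 2(1),
$$\ell_j(zx)=\ell_j(egx)=e\,\ell_j(gx).$$
By (2) this does not lie in $BG$, which contradicts $zx\in L$. ∎

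## 4. From the order to characters

Consider pairs $(i,\varphi)$ in which $\varphi\colon G_i\to\mathbb Z$ is an epimorphism. Each such $\varphi$ factors through $A_i$. Say that a property holds for *almost all* $(i,\varphi)$ if, for every sufficiently large $i$, there is a finite set $Y$ of positive elements of $A_i$ such that the property holds whenever $\varphi>0$ on $Y$.

If finitely many properties each hold for almost all pairs, then so does their conjunction. Moreover, a property that holds for almost all pairs holds for at least one. Indeed, no non-empty product of elements of $Y$ is trivial, so the convex hull of the lattice points $Y$ in $A_i\otimes\mathbb R$ misses $0$. The functionals positive on $Y$ therefore form a non-empty open cone, and this cone contains a primitive integral point.

The *Novikov ring* $\operatorname{Nov}(B,\varphi)$ consists of the formal sums $\sum_{h\in G_i}b_hh$, with $b_h\in B$, such that for each $c$ only finitely many $h$ satisfy $b_h\ne0$ and $\varphi(h)\le c$. Call $(i,\varphi)$ *$B$-acyclic* if $H^*(G_i;M)=0$ whenever $M$ is a left module over $\operatorname{Nov}(B,\varphi)$ or over $\operatorname{Nov}(B,-\varphi)$.

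**Proposition 4.** *Let $R$ be a subring of $k$. Suppose that $G$ is of type $\mathrm{FP}(R)$ and that $\beta_m^{(2)}(G;k)=0$ for all $m$. Then there is a finitely generated $R$-subalgebra $B\subseteq k$ such that almost all $(i,\varphi)$ are $B$-acyclic.*

*Proof.* Let $C$ be a finite resolution of $R$ by finitely generated projective left $RG$-modules. The complex $D\otimes_{RG}C$ is acyclic, hence contractible. A contraction is determined by the images of finitely many generators of $C$. So $U\otimes_{RG}C$ is already contractible for a subring $U\subseteq D$ generated by $RG$ and finitely many elements $x_1,\dots,x_r$.

Theorem 3 gives a finitely generated $R$-subalgebra $B$ such that $L_i(B)x_a\subseteq L_i(B)$ for all $a$ and all large $i$. Fix such an $i$, and for $t\in T_i$ write
$$t\,x_a=\sum_{t'\in T_i}f_{a,t,t'}\;t',\qquad f_{a,t,t'}\in D(G_i).$$
Each of these finitely many coefficients $f$, viewed in $F_i$, has all its terms in $BG_i$. Write $f$ as a left fraction over $P_i$, normalised so that the denominator has leading term $1$:
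$$f=(1-y)^{-1}s=\sum_{m\ge0}y^ms,\qquad y,s\in P_i,\quad \operatorname{supp}y\ \text{positive}.$$
Let $Y$ be the union of the supports of these elements $y$, and suppose that $\varphi>0$ on $Y$.

Let $\Lambda\subseteq F_i$ be the subring of series with terms in $BG_i$ that have, for each $c$, only finitely many non-zero terms on which $\varphi\le c$. It is also a subring of $\operatorname{Nov}(B,\varphi)$. Each $f$ lies in $\Lambda$, because $\varphi\ge m$ on $\operatorname{supp}y^m$.

It follows that $V=\bigoplus_{t\in T_i}\Lambda t\subseteq W_i$ is a $(\Lambda,U)$-bimodule. As a $(\Lambda,RG)$-bimodule it is $\Lambda\otimes_{RG_i}RG$. Hence
$$\Lambda\otimes_{RG_i}C\cong V\otimes_U(U\otimes_{RG}C)$$
is a contractible complex of $\Lambda$-modules. For every $\operatorname{Nov}(B,\varphi)$-module $M$, the complex
$$\operatorname{Hom}_{RG_i}(C,M)\cong\operatorname{Hom}_\Lambda(\Lambda\otimes_{RG_i}C,M)$$
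is therefore acyclic.

Reversing the orders on all the groups $N_{j-1}/N_j$ gives the same conclusion for $-\varphi$, for almost all $(i,\varphi)$, with a possibly different ring $B$. The ring generated by the two works for both signs. ∎

## 5. The kernel

**Lemma 5.** *Let $(i,\varphi)$ be $B$-acyclic and put $N=\ker\varphi$. Let $K$ be a field admitting a ring homomorphism $B\to K$, and suppose $G$ is of type $\mathrm{FP}(K)$. Then $N$ is of type $\mathrm{FP}(K)$, and*
$$H^m(N;KN)\cong H^{m+1}(G;KG)$$
*as right $KN$-modules, for all $m$.*

*Proof.* Choose $\tau\in G_i$ with $\varphi(\tau)=1$, and let $M$ be a left $KN$-module. Then
$$\operatorname{Ind}_N^{G_i}M=\bigoplus_{j\in\mathbb Z}\tau^j\otimes M,\qquad \operatorname{Coind}_N^{G_i}M=\prod_{j\in\mathbb Z}\tau^j\otimes M .$$
Let $M^+$ and $M^-$ consist of the elements of the product whose support is bounded below and above, respectively. There is an exact sequence
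$$0\to\operatorname{Ind}_N^{G_i}M\to M^+\oplus M^-\to\operatorname{Coind}_N^{G_i}M\to0 .$$
Since $M^\pm$ is a $\operatorname{Nov}(B,\pm\varphi)$-module, the middle term has no cohomology. The long exact sequence and Shapiro's lemma give isomorphisms, natural in $M$,
$$H^m(N;M)\cong H^{m+1}(G_i;\operatorname{Ind}_N^{G_i}M)\cong H^{m+1}(G;\operatorname{Ind}_N^{G}M).$$
The second uses that $G_i$ has finite index in $G$.

The right-hand side commutes with direct limits, because $G$ is of type $\mathrm{FP}(K)$. Also $\operatorname{cd}_KN\le\operatorname{cd}_KG<\infty$. By Brown's criterion, $N$ is of type $\mathrm{FP}(K)$. Finally take $M=KN$. By naturality, the isomorphism respects right multiplication by $KN$. ∎

## 6. Proof of Theorem 1

In both parts $G$ is non-trivial and finitely generated. Its $L^2$-Betti numbers over the relevant fields vanish above degree $n$, since $G$ has cohomological dimension $n$ over them.

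**Vanishing implies fibring.** For (a), Proposition 4 with $R=k$ gives a $k$-acyclic pair $(i,\varphi)$. By Lemma 5, $\ker\varphi$ is an orientable $\mathrm{PD}^{n-1}$-group over $k$.

For (b), note that $G$ is an orientable $\mathrm{PD}^n$-group over every field, by universal coefficients. Proposition 4 with $R=\mathbb Z$ and $k=\mathbb Q$ gives an integer $q\ge1$ such that almost all pairs are $\mathbb Z[1/q]$-acyclic. For each prime $p\mid q$, Proposition 4 with $R=k=\mathbb F_p$ shows that almost all pairs are $\mathbb F_p$-acyclic. Choose one pair $(i,\varphi)$ with these finitely many properties.

Every field receives a ring homomorphism from $\mathbb Z[1/q]$ or from some $\mathbb F_p$ with $p\mid q$. By Lemma 5, $\ker\varphi$ is an orientable $\mathrm{PD}^{n-1}$-group over every field.

**Fibring implies vanishing.** Suppose that a finite-index subgroup $H\le G$ maps onto $\mathbb Z$ with kernel $N$ of type $\mathrm{FP}(k)$. Replacing $H$ by its normal core, and $N$ by its intersection with that core, we may assume that $H$ is normal in $G$. Let $\tau N$ generate $H/N$.

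By (HF), $P=\bigoplus_j D(N)\tau^j\subseteq D$ is a skew Laurent polynomial ring, and $P\cong D(N)\otimes_{kN}kH$. Thus the left $P$-module
$$H_m(H;P)\cong H_m(N;D(N))$$
has finite dimension over $D(N)$. Since $P$ has infinite dimension, each element of this module is killed by a non-zero element of $P$. The ring $D$ is flat over $P$, being a vector space over its division ring of fractions. Hence
$$H_m(H;D)\cong D\otimes_PH_m(H;P)=0$$
for all $m$. The Lyndon–Hochschild–Serre spectral sequence now gives $H_*(G;D)=0$. This proves the remaining implication in both (a) and (b). ∎

## 7. Pairs and other sets of fields

The same proof gives the extensions of Theorem 1 to pairs and to sets of fields in [FIK], because duality was used only to read off the conclusion of Lemma 5.

Let $\mathcal H$ be a non-empty family of subgroups of $G$. In [FIK], $(G,\mathcal H)$ is an *orientable $\mathrm{PD}^n$-pair over $K$* if $G$ is of type $\mathrm{FP}(K)$ and $H^*(G;KG)$ is concentrated in degree $n-1$, where it is
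$$\Delta=\ker\Big(\bigoplus_{H\in\mathcal H}K[G/H]\to K\Big).$$
The restriction of $\Delta$ to $N=\ker\varphi$ is the corresponding module for the induced family of subgroups of $N$. So Lemma 5 says that $N$, with this family, is an orientable $\mathrm{PD}^{n-1}$-pair. As the top cohomology of a group of type $\mathrm{FP}(K)$, the module $\Delta$ is finitely generated over $KN$. Hence $N$ has finitely many orbits on each $G/H$, so $\varphi$ is non-zero on every peripheral subgroup $G_i\cap gHg^{-1}$.

Any finite set of fields can be treated at once, by taking a finite conjunction of the conclusions of Proposition 4. For duality over $\mathbb Z$, so can any set that contains $\mathbb Q$ and only finitely many fields of each positive characteristic. In the proof of (b), use its members of characteristic dividing $q$ in place of the fields $\mathbb F_p$.
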